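\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{url}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nm}{\textup{Nm}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\Isog}{\textup{\textsf{IsogPrimeDeg}}}
\newcommand{\NotType}{\textup{\textsf{NotTypeOneTwoPrimes}}}
\newcommand{\TypeOne}{\textup{\textsf{TypeOnePrimes}}}
\newcommand{\TypeTwo}{\textup{\textsf{TypeTwoPrimes}}}
\newcommand{\Aux}{\textup{\textsf{Aux}}}
\newcommand{\Gen}{\textup{\textsf{Gen}}}
\newcommand{\AuxGen}{\textup{\textsf{AuxGen}}}
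\newcommand{\Supp}{\textup{\textsf{Supp}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Quadratic isogeny primes by hand]{Isogenies of prime degree over quadratic fields, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Generalised Riemann Hypothesis, Banwait showed how to compute a finite superset for the prime degrees of isogenies over a quadratic field (other than an imaginary one of class number one), and with extensive machine computation he found these degrees exactly for $\Q(\sqrt{-10})$, $\Q(\sqrt5)$ and $\Q(\sqrt7)$. We give a short proof of both results. It needs no equation of a modular curve, no classification of quadratic points and no Chabauty computation, and the arithmetic can be checked with pencil and paper.
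\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the following invariant of a number field $K$.

\begin{definition}
A prime $p$ is an \textbf{isogeny prime for $K$} if some elliptic curve over $K$ has a Galois-stable subgroup of order $p$. These primes form the set $\Isog(K)$.
\end{definition}

\begin{theorem}[Mazur, Theorem 1 in \cite{Mazur78}]\label{thm:mazur}
\[ \Isog(\Q)=\{2,3,5,7,11,13,17,19,37,43,67,163\}. \]
\end{theorem}

Momose \cite{Momose} extended Mazur's study of the isogeny character to other fields. He proved, ineffectively, that $\Isog(K)$ is finite for every quadratic field apart from the nine imaginary ones of class number one. David \cite{David}, and Larson and Vaintrob \cite{LV}, made his method quantitative. On this basis Banwait obtained the two theorems below, in which GRH is the Generalised Riemann Hypothesis and $\Supp(\Delta_K)$ is the set of primes dividing the discriminant of $K$.

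\begin{theorem}[Banwait, Theorem 1.8 in \cite{Banwait}]\label{thm:alg}
Assume GRH, and let $K$ be a quadratic field, not imaginary of class number one. One can compute from $K$ three finite sets of primes such that
\begin{align*}
\Isog(K)\subseteq \NotType(K)&\cup\TypeOne(K)\\
\cup\ \TypeTwo(K)&\cup\Supp(\Delta_K).
\end{align*}
\end{theorem}

\begin{theorem}[Banwait, Theorem 1.10 in \cite{Banwait}]\label{thm:main}
Under GRH,
\begin{align*}
\Isog(\Q(\sqrt{-10}))&=\Isog(\Q(\sqrt7))=\Isog(\Q),\\
\Isog(\Q(\sqrt5))&=\Isog(\Q)\cup\{23,47\}.
\end{align*}
\end{theorem}

The original proof of Theorem \ref{thm:main} has two stages. The first runs the algorithm of Theorem \ref{thm:alg}, which already for $\Q(\sqrt5)$ means testing the primes up to $5.6\times10^{10}$. The second decides whether $X_0(p)$ has a non-cuspidal $K$-point for up to eleven remaining primes $p$. It draws on the classifications of quadratic points by Bruin--Najman \cite{BN} and Box \cite{Box}, on quadratic Chabauty for $X_0^+(73)$ \cite{QC}, on \"Ozman's local obstructions \cite{Ozman}, on rank and Chabauty computations for twisted modular curves, and on a separate argument with Derickx for $p=79$. Banwait and Derickx have since sharpened the algorithm and automated more of the elimination \cite{BD1}, and have treated several signatures uniformly in $K$ \cite{BD2}. Michaud-Jacobs \cite{MJ} has dealt unconditionally with curves over $\Q(\sqrt5)$ and $\Q(\sqrt7)$ that are semistable above $p$. These works also rely on machine computation.

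In this paper we prove both theorems afresh. The second stage disappears altogether, and the first shrinks to a few small tables. Three things make this possible.
\begin{itemize}
\item We evaluate the isogeny character at small \emph{non-split} primes, beginning with $2$. Here the integers to be factored have at most four digits.
\item We prove a formal immersion statement that covers small $p$, and also characteristic $2$ where it is needed. So the primes $p\le71$ do not have to be set aside.
\item For isogenies of Type 2 we show that $K(\sqrt{-p})$ has almost no primes of degree one below $p/4$, and apply the prime ideal theorem to this field. For our three fields this gives $p<6400$.
\end{itemize}
Apart from standard facts on elliptic curves, modular curves and class field theory, we use Mazur's work on the Eisenstein ideal (Theorem \ref{thm:eis}), two explicit estimates for primes (quoted in Section \ref{sec:two}), and the characteristic polynomials of $T_2$ in levels $31$, $41$ and $61$. Theorem \ref{thm:mazur} serves only to identify the right-hand sides of Theorem \ref{thm:main} and to supply examples. No result of \cite{Banwait}, or of the other papers on isogenies over number fields cited above, is assumed.

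Most of the individual ideas have appeared before, and our contribution lies in their combination. Sections \ref{sec:recap} and \ref{sec:aux} condense arguments of Mazur, Momose and David, and the sets in Section \ref{sec:together} are modelled on Banwait's. Evaluating the character on rational integers, so that only the sum of the signature matters, is the method of \cite{BD2}. Units are used as in \cite{FS,MJ}, and non-split auxiliary primes also occur in \cite{MJ}. Further sources are named in Sections \ref{sec:one} and \ref{sec:two}.

The paper is arranged as follows. Section \ref{sec:recap} recalls the isogeny character, and Section \ref{sec:aux} extracts divisibility conditions from it. Sections \ref{sec:one} and \ref{sec:two} treat the two types of signature which escape these conditions. Theorem \ref{thm:alg} is proved in Section \ref{sec:together}, and Theorem \ref{thm:main} in Section \ref{sec:weeding}.

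\medskip
\emph{A question.} We use GRH only in Proposition \ref{prop:bound}, and only for abelian fields. A zero-free half-plane for Dirichlet $L$-functions has recently been announced \cite{QRH}. Can it be made explicit enough to complete the sieve of Section \ref{sec:weeding}, and so make Theorem \ref{thm:main} unconditional?

\section{Recap on the isogeny character}\label{sec:recap}

Throughout, $K$ is a quadratic field with conjugation $\alpha\mapsto\alpha'$, and $p\ge23$ is a prime unramified in $K$. We fix a prime $\fp\mid p$ of $K$. Let $E/K$ be an elliptic curve with a Galois-stable subgroup $W$ of order $p$, and let $P\in X_0(p)(K)$ be the corresponding point. Write $\lambda\colon G_K\to\F_p^\times$ for the character of $W$, write $\chi$ for the mod-$p$ cyclotomic character, and put $\mu=\lambda^{12}$. We evaluate $\mu$ on ideals through the Artin map. The cusp $\infty$ is the one given by the Tate curve with its subgroup of $p$th roots of unity.

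The next result goes back to Section 5 of \cite{Mazur78} and Lemma 1 of \cite{Momose}; see also \cite{David}.

\begin{proposition}\label{prop:char}
\leavevmode
\begin{enumerate}
\item Let $\fq\nmid p$ be a prime of norm $N$. Then $\mu$ is unramified at $\fq$, and there are $x\in\F_p^\times$ and $t\in\Z$ with
\begin{equation}\label{eq:frob}
\mu(\fq)=x^{12},\qquad x+N/x\equiv t \Mod p.
\end{equation}
If $E$ has potentially good reduction at $\fq$, then $t$ is the trace of Frobenius of an elliptic curve over $\F_N$, so $t^2\le4N$. Otherwise $t=N+1$, and $x=1$ or $N$ according as $P$ reduces to the cusp $0$ or $\infty$.
\item On the inertia groups at $\fp$ and $\fp'$ we have $\mu=\chi^a$ and $\mu=\chi^b$ respectively, for unique $a,b\in\{0,4,6,8,12\}$. If $4$ or $8$ occurs then $p\equiv2\Mod3$, and if $6$ occurs then $p\equiv3\Mod4$. For $\alpha\in K^\times$ prime to $p$,
\begin{equation}\label{eq:cft}
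\mu((\alpha))\equiv\alpha^a\alpha'^{\,b}\Mod\fp.
\end{equation}
\item If $a=b=12$, then modulo both $\fp$ and $\fp'$ the point $P$ reduces to a smooth point of the component of $X_0(p)_{\F_p}$ containing $\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
At a prime of potentially multiplicative reduction, $E$ is a quadratic twist of a Tate curve. Locally $\lambda^2$ is then $1$ or $\chi^2$, according as $P$ reduces to $0$ or $\infty$. This gives all the local assertions at such a prime, so we consider potentially good reduction.

At $\fq\nmid p$, inertia acts through automorphisms of an elliptic curve in characteristic prime to $p$, and these have order dividing $12$. Moreover $E$ acquires good reduction over a totally ramified extension of $K_\fq$ \cite[\S2]{ST}. Taking for $x$ the value of $\lambda$ at a Frobenius element of that extension proves (1).

At $\fp$, the curve acquires good reduction over a totally ramified extension $F/K_\fp$ of degree $e\in\{1,2,3,4,6\}$, and $W$ extends to a finite flat subgroup scheme. Let $\theta$ be the fundamental character of order $p-1$ of the inertia group of $F$, so that $\chi=\theta^e$ there. By \cite[\S3]{Raynaud}, $\lambda=\theta^r$ on this group, where $0\le r\le e$, and $r=e$ only if the group scheme is of multiplicative type. On the inertia group of $K_\fp$ the tame character $\lambda$ is a power $\chi^k$. Hence $ke\equiv r\Mod{p-1}$, and we may take $a=12r/e$. The congruence shows that $\gcd(e,p-1)$ divides $r$, which gives the listed values of $a$ and the conditions on $p$. The same applies at $\fp'$. As $\mu$ is unramified at all other places, Artin reciprocity gives \eqref{eq:cft}.

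Finally, if $r=e$ then $(E,W)$ reduces to an ordinary curve with the kernel of its Frobenius. This is a smooth point of the component containing $\infty$ \cite[VI.6.9]{DR}.
\end{proof}

\begin{definition}
The pair $\eps=(a,b)$ is the \textbf{signature}. It is of \textbf{Type 1} if it is $(0,0)$ or $(12,12)$, and of \textbf{Type 2} if it is $(6,6)$.
\end{definition}

If $a\ne b$ then $p$ splits in $K$. Replacing $\fp$ by $\fp'$ swaps $a$ and $b$. Passing to the dual isogeny replaces $P$ by its Atkin--Lehner image $w_p(P)$, and $\lambda$ by $\chi/\lambda$, so it replaces $\eps$ by $(12-a,12-b)$. In looking for $p$ we may therefore suppose that $\eps$ is $(0,0)$, $(6,6)$, or one of
\begin{equation}\label{eq:seven}
(0,4),\ (0,6),\ (0,8),\ (4,4),\ (4,6),\ (4,8),\ (0,12).
\end{equation}

\section{Auxiliary primes}\label{sec:aux}

Let $\fq$ be a split prime of $K$, of norm $q$ and of order $h$ in the class group, and write $\fq^h=(\gamma)$. Let $\beta$ run over $1$, $q$ and the Frobenius eigenvalues of elliptic curves over $\F_q$. We define the finite set $S(\eps,\fq)$ to consist of $q$ and the prime divisors of those integers
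\[ \Nm_{K(\beta)/\Q}\bigl(\gamma^a\gamma'^{\,b}-\beta^{12h}\bigr) \]
which are \emph{non-zero}. The following is a form of Lemma 2 of \cite{Momose}.

\begin{lemma}\label{lem:aux}
If $p\notin S(\eps,\fq)$, then one of the following holds:
\begin{enumerate}
\item $\eps=(0,0)$ and $P$ reduces to $0$ modulo $\fq$, or $\eps=(12,12)$ and $P$ reduces to $\infty$;
\item $\eps=(6,6)$ and $\mu(\fq)=q^6$;
\item $a\neq b$, the field $K$ is imaginary, and $\fq$ is principal.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a prime of $\overline\Q$ above $\fp$, and lift the element $x$ of \eqref{eq:frob} to a root $\beta$ of $X^2-tX+q$. At the cusps $0$ and $\infty$ the lift is $1$ and $q$ respectively. By \eqref{eq:cft}, $p$ divides the corresponding norm, so $\gamma^a\gamma'^{\,b}=\beta^{12h}$. If $\beta$ is $1$ or $q$, comparing valuations gives (1). Otherwise $t^2<4q$.

If $q\mid t$, then $y=\beta^2/q$ satisfies $y+1/y=t^2/q-2\in\{-2,0,1\}$, so $\beta^{12}=\pm q^6$. Hence $\eps=(6,6)$ and $\mu(\fq)=\pm q^6$. The sign is $+$, because $\mu(\fq)$ is a square and $p\equiv3\Mod4$.

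If $q\nmid t$, then $(\beta)$ and $(\bar\beta)$ are distinct primes of norm $q$ in the imaginary quadratic field $\Q(\beta)$. So $\beta^{12h}$ is irrational, and it lies in $K$. Therefore $K=\Q(\beta)$, and (3) holds.
\end{proof}

\section{Bounding Type 1 primes}\label{sec:one}

Case (1) of Lemma \ref{lem:aux} is handled by the following result.

\begin{proposition}\label{prop:cusp}
Let $p\ne37$, and let $q\ne p$ be a prime. If $q=2$, assume that $\eps=(0,0)$ and $p\neq181$. Then there is a prime of $K$ above $q$ at which $P$ does not reduce to the cusp $0$.
\end{proposition}

Applying this to both $P$ and $w_p(P)$, we obtain a statement valid for every signature.

\begin{corollary}\label{cor:good}
If $p\ne37$, then $E$ has potentially good reduction above every odd prime $q\ne p$ which does not split in $K$.
\end{corollary}

The proof follows Kamienny \cite{Kamienny}, including his use of the eigenvalues of $T_2$. Like Parent \cite{Parent}, we compose with Hecke operators instead of passing to a quotient of the Jacobian. For $q=2$ we detect torsion in the component group at $p$. This device comes from \cite{Mazur77}, and is used for the same purpose in \cite{HKL}.

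Let $J=J_0(p)$, let $\T$ be its Hecke algebra, and let $I\subset\T$ be the Eisenstein ideal, which contains $T_2-3$. Let $n$ be the numerator of $(p-1)/12$. Since $p\ge23$, we have $n\ge5$ unless $p=37$.

\begin{theorem}[Mazur \cite{Mazur77}]\label{thm:eis}
\leavevmode
\begin{enumerate}
\item $\T/I\cong\Z/n\Z$.
\item The quotient $J/(\bigcap_kI^k)J$ has finitely many rational points.
\item The torsion subgroup of $J(\Q)$ injects into the component group at $p$ of the N\'eron model of $J$.
\end{enumerate}
\end{theorem}

These are, in order, Proposition II.9.7, Theorem 4, and Theorem 1 combined with Theorem A.1 of \emph{loc.\ cit.} We also need an elementary fact.

\begin{lemma}\label{lem:kronecker}
An algebraic integer whose conjugates all lie in a real interval of length $2$ is rational.
\end{lemma}

\begin{proof}
After an integer translation the conjugates lie in $[-3/2,3/2]$. By Kronecker's theorem the largest is $2\cos(2\pi/m)$ for some $m$, and then $m\le8$. In the irrational cases $m=5,7,8$, two of the conjugates differ by more than $2$.
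\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cusp}]
Suppose not. Put $Q=w_p(P)$, so that the $\Q$-rational divisor $D=Q+Q'$ reduces to $2\infty$ modulo $q$. Consider the ideal
\[ \fa=\{\tau\in\T : \tau J(\Q)\text{ is finite}\}. \]
Clearly $\T/\fa$ is torsion-free. By Krull's intersection theorem some $\tau_0\in1+I$ kills $\bigcap_kI^k$, and $\tau_0\in\fa$ by Theorem \ref{thm:eis}(2). By Theorem \ref{thm:eis}(1), it follows that $\fa\ne0$ and that, for $d\in\Z$,
\begin{equation}\label{eq:n}
d\fa\subseteq(T_2-3)\fa\quad\Longrightarrow\quad n\mid d.
\end{equation}

\emph{Step 1: $\fa$ kills $[D-2\infty]$.} For $\tau\in\fa$, the point $\tau[D-2\infty]\in J(\Q)$ is torsion and reduces to zero modulo $q$. If $q$ is odd, it is therefore zero. If $q=2$, then $Q$ has signature $(12,12)$. By Proposition \ref{prop:char}(3), both $[Q-\infty]$ and $[Q'-\infty]$ lie in the identity component of the N\'eron model at $\fp$. As $K_\fp/\Q_p$ is unramified, $\tau[D-2\infty]$ lies in the identity component at $p$. It is zero by Theorem \ref{thm:eis}(3).

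\emph{Step 2: $T_2$ is a scalar on $\fa/q\fa$.} Let $f\colon X_0(p)^{(2)}\to J$ be the Abel--Jacobi map on the symmetric square over $\Z_q$, based at $2\infty$. The points $D$ and $2\infty$ are distinct, have the same reduction, and have the same image under $\tau f$ for every $\tau\in\fa$. So these maps do not jointly form a formal immersion: they all kill some non-zero tangent vector at $2\infty$ in characteristic $q$.

Let $u$ be the Tate parameter at $\infty$. Then $u_1+u_2$ and $u_1u_2$ are local parameters at $2\infty$. At this point $f$ pulls back the differential attached to a cusp form $g=\sum a_m(g)u^m$ to
\[ a_1(g)\,d(u_1+u_2)-a_2(g)\,d(u_1u_2). \]
Since $a_2(g)=a_1(T_2g)$, there are integers $c_1,c_2$, not both divisible by $q$, such that
\[ a_1\bigl((c_1+c_2T_2)\tau g\bigr)\equiv0\Mod q\qquad(\tau\in\fa,\ g\in S_2(\Gamma_0(p),\Z)). \]
The pairing $(\tau,g)\mapsto a_1(\tau g)$ between $\T$ and $S_2(\Gamma_0(p),\Z)$ is perfect. Hence $(c_1+c_2T_2)\fa\subseteq q\T\cap\fa=q\fa$, and in particular $q\nmid c_2$. Thus on the lattice $\fa$ we have $T_2=c+qU$, for an integer $0\le c<q$ and an endomorphism $U$.

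\emph{Step 3: $n$ is small.} The operator $T_2$ is semisimple, with eigenvalues in $[-2\sqrt2,2\sqrt2]$. Let $M$ be its minimal polynomial on $\fa$. By \eqref{eq:n}, $n$ divides $M(3)$. We apply Lemma \ref{lem:kronecker} in three cases.
\begin{itemize}
\item If $q$ is odd, the eigenvalues of $U$ lie in an interval of length $4\sqrt2/q<2$, so they are integers. Then $M(3)$ is a product of distinct members of $\{1,\dots,5\}$ that are congruent modulo $q$. So $M(3)\le5$ or $M(3)=10$.
\item If $q=2$ and $c=0$, the eigenvalues of $U^2=T_2^2/4$ lie in $[0,2]$, so they are integers. Then $M$ divides $X(X^2-4)(X^2-8)$, and $M(3)$ divides $15$.
\item If $q=2$ and $c=1$, the eigenvalues of $U^2+U=(T_2^2-1)/4$ lie in $[-1/4,7/4]$, so they are $0$ or $1$. Then $U$ is killed by $(X^2+X)(X^2+X-1)$, whose value at $1$ is $2$. Hence $4\fa\subseteq2(U-1)\fa=(T_2-3)\fa$, and $n\mid4$, which is false.
\end{itemize}
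As $n\ge5$, we conclude that $n\in\{5,10\}$, or $q=2$ and $n=15$. The latter means $p=181$, which we excluded. So $p\in\{31,41,61\}$, and since $5\mid M(3)$, the factor $X+2$ occurs in $M$. But in these levels the characteristic polynomials of $T_2$ are \cite{Stein}
\[ X^2-X-1,\qquad X^3+X^2-5X-1,\qquad (X+1)(X^3-X^2-3X+1), \]
and none of them vanishes at $-2$.
\end{proof}

\section{Bounding Type 2 primes}\label{sec:two}

If $\eps=(6,6)$, then $p\equiv3\Mod4$, and $\mu\chi^{-6}$ is a character of the class group by \eqref{eq:cft}. Its values are squares in $\F_p^\times$, so it has \emph{odd order}. In this section we study the case where it is trivial.

\begin{definition}
Let $p\equiv3\Mod4$. A \textbf{witness} against $p$ is a prime $q<p/4$ which is not inert in $K$, is a square modulo $p$, and satisfies $p\nmid q^2+q+1$.
\end{definition}

The absence of witnesses is Condition CC of \cite{Banwait}, which derives from Section 7 of \cite{Mazur78} by way of \cite{Momose}.

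\begin{lemma}\label{lem:witness}
Suppose that $\mu=\chi^6$. Let $q<p/4$ be a prime which is not inert in $K$ and is a square modulo $p$. Then $E$ has potentially multiplicative reduction above $q$, and $p\mid q^2+q+1$. In particular there is no witness against $p$.
\end{lemma}

\begin{proof}
Take $x$ and $t$ as in \eqref{eq:frob} at a prime of norm $q$. Then $y=x^2/q$ is a square with $y^6=1$, so $y^3=1$. Hence $t^2\equiv q(y+2+1/y)\equiv q$ or $4q\Mod p$. If $t^2\le4q<p$, the congruence is an equality, which is absurd. So the reduction is potentially multiplicative, $y=q^{\pm1}$, and $q^3\equiv1\not\equiv q\Mod p$.
\end{proof}

To bound $p$ we use the threshold $p/4$ directly; compare the appendix of \cite{BD2}, on fields of odd degree. For a number field $L$, let $\psi_L(y)=\sum\log\Nm(\mathfrak P)$, summed over the prime ideal powers $\mathfrak P^m$ of norm at most $y$. We have $\psi_\Q(y)<1.04\,y$ for $y>0$ \cite[Theorem 12]{RS}. We also use the quartic case of the following explicit prime ideal theorem.

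\begin{theorem}[Greni\'e and Molteni, Theorem 1.1 in \cite{GM}]\label{thm:GM}
Assume GRH. If $[L:\Q]=4$, $\ell=\log|\Delta_L|$ and $Y\ge3$, then
\begin{align*}
\Bigl|\int_0^Y\psi_L(y)\,dy-\frac{Y^2}2\Bigr|\le{}& Y^{3/2}(0.5375\,\ell+1.2459)+3Y\log Y\\
&+Y(1.0155\,\ell-0.0745)+\ell-1.66.
\end{align*}
\end{theorem}

\begin{proposition}\label{prop:bound}
Assume GRH. Let $p\equiv3\Mod4$ be a prime, unramified in $K$, against which there is no witness. Then
\[ p<4900\qquad\text{or}\qquad\sqrt p\le4.6\log(|\Delta_K|\,p)+22. \]
In particular $p<4900$ if $\Delta_K=5$, and $p<6400$ if $|\Delta_K|\le40$.
\end{proposition}

\begin{proof}
Let $L=K(\sqrt{-p})$, so that $\ell=2\log(|\Delta_K|\,p)$. Put $Y=p/4$, and suppose $Y\ge35^2$. The roots of $X^2+X+1$ modulo $p$ have sum $-1$, so at most one prime $q<Y$ is such a root. Every other prime $q<Y$ is inert in $K$ or in $\Q(\sqrt{-p})$, and so has residue degree $2$ in $L$. Therefore
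\[ \psi_L(y)\le4\psi_\Q(\sqrt y)+4\log y\le4.16\sqrt y+4\log y\qquad(1\le y\le Y), \]
and $\int_0^Y\psi_L(y)\,dy\le2.78\,Y^{3/2}+4Y\log Y$. Comparing with Theorem \ref{thm:GM} and dividing by $Y^{3/2}$, we obtain
\[ \frac{\sqrt p}4=\frac{\sqrt Y}2\le0.5375\,\ell+4.03+\frac{7\log Y+1.02\,\ell}{\sqrt Y}\le0.567\,\ell+5.46. \]
This gives the inequality. For the last assertion, note that $\sqrt p-4.6\log p$ is increasing in this range, that $4.6\log(5\cdot4900)+22<70$, and that $4.6\log(40\cdot6400)+22<80$.
\end{proof}

\section{Assembling the superset}\label{sec:together}

We can now prove Theorem \ref{thm:alg} in explicit form.

\begin{theorem}\label{thm:full}
Let $K$ be a quadratic field, not imaginary of class number one. Choose finite non-empty collections
\begin{itemize}
\item $\Aux$, of split primes, non-principal if $K$ is imaginary;
\item $\Aux_1$, of split primes of odd norm;
\item $\AuxGen$, of finite sets of split primes, each set generating the class group.
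\end{itemize}
With $\eps$ running over the signatures \eqref{eq:seven}, put
\begin{align*}
\NotType(K)&=\bigcup_\eps\ \bigcap_{\fq\in\Aux}S(\eps,\fq),\\
\TypeOne(K)&=\{p\le19\}\cup\{37\}\cup\bigcap_{\fq\in\Aux_1}S((0,0),\fq),\\
\TypeTwo(K)&=\mathcal N\cup\bigcap_{\Gen\in\AuxGen}\ \bigcup_{\fq\in\Gen}S((6,6),\fq),
\end{align*}
where $\mathcal N$ is the set of unramified primes $p\equiv3\Mod4$ with no witness. Then every isogeny prime for $K$ divides $\Delta_K$ or lies in one of these sets. Under GRH all three sets are finite and computable.
\end{theorem}

\begin{proof}
The choices are possible because every ideal class contains infinitely many split primes. Finiteness and computability follow from Proposition \ref{prop:bound}. Now let $p\ge23$ be an unramified isogeny prime other than $37$.

If $\eps$ is in the list \eqref{eq:seven}, then $p\in S(\eps,\fq)$ for every $\fq\in\Aux$, by Lemma \ref{lem:aux}.

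Let $\eps=(0,0)$ and $\fq\in\Aux_1$. If $p$ is not in $S(\eps,\fq)=S(\eps,\fq')$, then $P$ reduces to $0$ at both $\fq$ and $\fq'$. This contradicts Proposition \ref{prop:cusp}.

Let $\eps=(6,6)$, and suppose that for some $\Gen\in\AuxGen$ we have $p\notin S(\eps,\fq)$ for all $\fq\in\Gen$. By Lemma \ref{lem:aux} the class group character $\mu\chi^{-6}$ is trivial on $\Gen$, hence trivial. So $p\in\mathcal N$ by Lemma \ref{lem:witness}.
\end{proof}

\begin{remark}
For the same auxiliary choices, each of our sets is contained in its namesake in Theorem 6.2 of \cite{Banwait}, so we recover the superset given there. (Banwait omits the supersingular $\beta$ when $\eps=(6,6)$. For these $\beta^{12}=\pm q^6$, with the minus sign only if $q=2$, so they contribute no further primes.)
\end{remark}

\section{Weeding by hand}\label{sec:weeding}

We now prove Theorem \ref{thm:main}. Let $K$ be $\Q(\sqrt{-10})$, $\Q(\sqrt5)$ or $\Q(\sqrt7)$; the class numbers are $2$, $1$ and $1$.

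\subsection*{The primes which occur}
Every isogeny prime for $\Q$ is one for $K$. For $p=23$ or $47$, the field $\Q(\sqrt{-5p})$ has class number $2$, with Hilbert class field $\Q(\sqrt5,\sqrt{-p})$. So there is an elliptic curve over $\Q(\sqrt5)$ with complex multiplication by its maximal order. The ramified prime above $p$ is stable under conjugation, so its kernel is a Galois-stable subgroup of order $p$.

From now on $p$ is an isogeny prime for $K$ with $p\ge23$ and $p\ne37,43,67,163$. We must show that $K=\Q(\sqrt5)$ and $p\in\{23,47\}$.

\subsection*{The test}
If $x+N/x=t$, then $x^6+(N/x)^6=(t^3-3Nt)^2-2N^3$. Write $V$ for the absolute value of the integer on the right. By \eqref{eq:frob}, if $\mu(\fq)=m^2$ then
\begin{equation}\label{eq:test}
C:=m+N^6/m\equiv\pm V\Mod p.
\end{equation}
When $\fq^2=(q)$, the same holds for the ideal $(q)$, on replacing $(x,N,t)$ by $(x^2,q^2,t^2-2q)$. Table \ref{tab:V} lists the values of $V$ that we need.

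\begin{table}[htp]
\centering\small
\begin{tabular}{|c|c|c|}
\hline
Ideal & Potentially good & Potentially multiplicative\\
\hline
norm $2$ & $16,\ 9,\ 0$ & $65$\\
norm $3$ & $54,\ 10,\ 46$ & $730$\\
norm $7$ & $686,\ 286,\ 470,\ 610$ & $117650$\\
norm $13$ & $4394,\ 2950,\ 506,\ 3706,\ 4070$ & $4826810$\\
$(2)$, not split & $128,\ 47$, and $7$ if $2$ is inert & $4097$\\
$(5)$, ramified & $31250,\ 28334,\ 23506,\ 25774$ & excluded by Corollary \ref{cor:good}\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{The possible values of $V$.}\label{tab:V}
\end{table}

\subsection*{Real fields have $a=b$}
Suppose that $K$ is real and $a\ne b$, so that $p$ splits. The unit $\eta=(3+\sqrt5)/2$ or $8+3\sqrt7$ has norm $1$ and trace $w=3$ or $16$. By \eqref{eq:cft}, $\eta^{b-a}\equiv1\Mod\fp$. If $\eta^{12}\equiv1$, then $p$ divides $w(w^2-1)(w^2-3)(w^2-4)$. This leaves only $p=23$ with $K=\Q(\sqrt7)$, where $23$ is inert. Otherwise $\eta$ has order $8$ and $\eps=(0,8)$. Then $p\mid w^2-2$, so $p=127$, which is not $2$ modulo $3$. Hence $a=b$.

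\subsection*{Signatures with $a+b<12$}
Put $s=a+b$. By \eqref{eq:cft}, $\mu((q))=q^s$ for a rational prime $q\neq p$. So at a non-split prime $q$ the ideal $(q)$ has $C=q^{s/2}+q^{12-s/2}$.

The prime $2$ splits in none of our fields, so we apply \eqref{eq:test} to $(2)$. The value $V=128$ is impossible, as $C\pm128=2^{s/2}(2^{6-s/2}\pm1)^2$ has no prime factor above $17$. The value $V=7$ arises only for $\Q(\sqrt5)$, where $s$ is $0$ or $8$. If $s=0$ and the reduction is potentially multiplicative, then by Proposition \ref{prop:cusp} either $p=181$ or $P$ reduces to $\infty$. In the latter case $p$ divides $2^{24}-1=3^2\cdot5\cdot7\cdot13\cdot17\cdot241$. Table \ref{tab:two} covers the other cases. Its last column takes account of the congruences on $p$ in Proposition \ref{prop:char}(2), and includes the two primes just found.

\begin{table}[htp]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|}
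\hline
$s$ & $C$ & $C\pm7$ & $C\pm47$ & $4097\pm C$ & Prime factors $\ge23$ & Left\\
\hline
$0$ & $4097$ & $4090,\ 4104$ & $4050,\ 4144$ & & $37,409$ & $181,241,409$\\
$4$ & $1028$ & & $981,\ 1075$ & $3069,\ 5125$ & $31,41,43,109$ & $41$\\
$6$ & $520$ & & $473,\ 567$ & $3577,\ 4617$ & $43,73$ & none\\
$8$ & $272$ & $265,\ 279$ & $225,\ 319$ & $3825,\ 4369$ & $29,31,53,257$ & $29,53,257$\\
$10$ & $160$ & & $113,\ 207$ & $3937,\ 4257$ & $23,31,43,113,127$ & $23$\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{The test at the ideal $(2)$.}\label{tab:two}
\end{table}

One more prime removes what is left.
\begin{itemize}
\item Let $s=10$ and $p=23$. Then $K=\Q(\sqrt{-10})$, in which $3$ is inert. At $(3)$ we have $x^{12}=3^{10}$, so $x=\pm8$ and $t\equiv\pm12\Mod{23}$. But $|t|\le6$ or $t=10$.
\item Let $K=\Q(\sqrt7)$, and consider the primes $(2\pm\sqrt7)$ of norm $3$, where $\mu$ takes the value $3^a$. If $s=8$, then $C=90$, and no $90\pm V$ is divisible by $29$, $53$ or $257$. If $s=0$, then $C=730$, and none of $181$, $241$, $409$ divides $730\pm54$, $730\pm10$, $730\pm46$ or $3^{12}-1=2^4\cdot5\cdot7\cdot13\cdot73$. So $P$ reduces to $0$ at both primes, contrary to Proposition \ref{prop:cusp}.
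\item In the other cases $5$ ramifies in $K$, and \eqref{eq:test} fails at $(5)$ by the upper part of Table \ref{tab:res}.
\end{itemize}

\begin{table}[htp]
\centering\small
\begin{tabular}{|c|c|c|c|l|}
\hline
Ideal & Case & $p$ & $C$ & \multicolumn{1}{c|}{$V$}\\
\hline
$(5)$ & $s=0$ & $181$ & $43$ & $63,\ 83,\ 24,\ 72$\\
 & $s=0$ & $241$ & $86$ & $80,\ 104,\ 112,\ 13$\\
 & $s=0$ & $409$ & $63$ & $166,\ 113,\ 193,\ 7$\\
 & $s=4$ & $41$ & $17$ & $8,\ 3,\ 13,\ 15$\\
 & $s=8$ & $29$ & $11$ & $12,\ 1,\ 13,\ 7$\\
 & $s=8$ & $53$ & $4$ & $20,\ 21,\ 26,\ 16$\\
 & $s=8$ & $257$ & $96$ & $104,\ 64,\ 119,\ 74$\\
\hline
norm $13$ & $\eps=(4,8)$ & $641$ & $268$ & $93,\ 255,\ 135,\ 140,\ 224,\ 80$\\
 & $\eps=(0,12)$ & $2089$ & $737$ & $216,\ 861,\ 506,\ 472,\ 108,\ 869$\\
 & $\eps=(0,12)$ & $2689$ & $137$ & $984,\ 261,\ 506,\ 1017,\ 1308,\ 55$\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{The two sides of \eqref{eq:test}, reduced modulo $p$ and up to sign to the range $[0,p/2]$.}\label{tab:res}
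\end{table}

\subsection*{Signatures $(4,8)$ and $(0,12)$}
Here $K=\Q(\sqrt{-10})$ and $p$ splits in $K$. Let $\fq_2$ and $\fq_5$ be the ramified primes. At $(5)$ we have $C=31250$. For $V\ne31250$ the numbers $C\pm V$ are
\[ 54^2,\quad 2^6\cdot7^2\cdot19,\quad 88^2,\quad 234^2,\quad 74^2,\quad 2^6\cdot3^4\cdot11, \]
and $p$ divides none of them. So $V=31250$, which means that $t=0$ at $\fq_5$. Thus $x^2=-5$ there, and $\mu(\fq_5)=5^6$. Since $\mu(\fq_2\fq_5)=\mu((\sqrt{-10}))=10^6$, we get $\mu(\fq_2)=2^6$. So $C=16$ at $\fq_2$, and \eqref{eq:test} forces $t=0$ and $x^2=-2$. Now $-2$, $-5$ and $-10$ are all squares modulo $p$, whence
\begin{equation}\label{eq:forty}
p\equiv1\text{ or }9\Mod{40}.
\end{equation}

Let $\alpha=2+\sqrt{-10}$ or $4+\sqrt{-10}$. Then $(\alpha)=\fq_2\fq$, where $\fq$ has norm $q=7$ or $13$. The residue $z$ of $\alpha'/\alpha$ modulo $\fp$ satisfies $z+1/z=\mp6/q$, and \eqref{eq:cft} gives $\mu(\fq)=q^6z^{b-6}$. Therefore, up to sign,
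\[ C=6q^2\quad\text{if }\eps=(4,8),\qquad\quad C=18q^2-216\quad\text{if }\eps=(0,12). \]
For $q=7$ these values are $294$ and $666$. With potentially good reduction, the only prime factors $\ge23$ of the numbers $C\pm V$ are $29$, $71$, $79$, $113$ and $191$, and none satisfies \eqref{eq:forty}. With potentially multiplicative reduction we have
\begin{align*}
117650+294&=2^3\cdot23\cdot641, & 117650-294&=2^2\cdot29339,\\
117650+666&=2^2\cdot11\cdot2689, & 117650-666&=2^3\cdot7\cdot2089.
\end{align*}
Of these prime factors, only $641$, $2089$ and $2689$ satisfy \eqref{eq:forty}. They fail the test for $q=13$, by the lower part of Table \ref{tab:res}.

\subsection*{Signature $(6,6)$}
The class group character $\mu\chi^{-6}$ has odd order, so it is trivial for our fields. By Lemma \ref{lem:witness} there is no witness against $p$. By Proposition \ref{prop:bound}, $p<6400$, and $p<4900$ if $K=\Q(\sqrt5)$.

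We sieve the primes $p\equiv3\Mod4$ in these ranges, trying as witnesses the primes in the second column of Table \ref{tab:sieve}. Since $\left(\frac qp\right)=\left(\frac{-p}q\right)$ for odd $q$, each step is a congruence condition on $p$. For $p>44$ the first few steps leave
\begin{align*}
p&\equiv43,67,107,123,163,267\Mod{280} &&\text{for }\Q(\sqrt{-10}),\\
p&\equiv3,23,27,47,67,103,147,163,203,207\Mod{220} &&\text{for }\Q(\sqrt5),\\
p&\equiv43,67,163\Mod{168} &&\text{for }\Q(\sqrt7),
\end{align*}
fewer than $500$ integers in all. The primes $p\ge23$ which survive all the sieving primes are $43$, $67$ and $163$; the primes $23$, $31$ and $47$ when $K=\Q(\sqrt5)$; and those in the third column of Table \ref{tab:sieve}. The last column gives a witness against each of the latter.

\begin{table}[htp]
\centering\small
\begin{tabular}{|c|c|l|c|}
\hline
$K$ & Sieving primes & \multicolumn{1}{c|}{Survivors above $163$} & Witness\\
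\hline
$\Q(\sqrt{-10})$ & $2,5,7,11,13,19$ & $4643,\ 6043$ & $23$\\
 & & $1787$ & $37$\\
 & & $947$ & $41$\\
\hline
$\Q(\sqrt5)$ & $5,11,19,29,31$ & $443,\ 467,\ 1087,\ 1303,\ 1783,\ 2707,\ 3767$ & $41$\\
 & & $727,\ 1423,\ 2467$ & $61$\\
 & & $1787$ & $101$\\
 & & $4447$ & $109$\\
\hline
$\Q(\sqrt7)$ & $2,3,7,19,29$ & $739,\ 2011,\ 2683,\ 3019,\ 4603,\ 6043$ & $31$\\
 & & $3691$ & $37$\\
 & & $2251$ & $53$\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{The sieve for Type 2 primes.}\label{tab:sieve}
\end{table}

Finally, suppose that $K=\Q(\sqrt5)$ and $p=31$. Then $5<p/4$ is a square modulo $p$, so $E$ has potentially multiplicative reduction above $5$ by Lemma \ref{lem:witness}. This contradicts Corollary \ref{cor:good}. Only $23$ and $47$ over $\Q(\sqrt5)$ remain, and Theorem \ref{thm:main} is proved. \qed

\end{document}
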